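\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\usepackage[capitalise]{cleveref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}[theorem]
\Crefname{claim}{Claim}{Claims}
\Crefname{problem}{Problem}{Problems}
\newenvironment{subproof}{\begin{proof}[Subproof]}{\end{proof}}
\renewcommand{\subset}{\subseteq}
\renewcommand{\supset}{\supseteq}

\begin{document}
\title{On high-chromatic common neighbourhoods in $C_5$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give two criteria for graphs with no induced five-cycle to be polynomially $\chi$-bounded.
\begin{itemize}
\item Suppose that every induced subgraph $F$ of such a graph $G$ has a set of chromatic number at least $\delta\cdot\chi(F)$ in which any two nonadjacent vertices have a common neighbourhood of chromatic number at least $\delta\cdot\chi(F)$. Then
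\[\chi(G)\le\omega(G)^{26+2\log(1/\delta)},\]
and this exponent is optimal up to a constant factor.

\item A hereditary class of such graphs is polynomially $\chi$-bounded if and only if its members have chromatically dense induced subgraphs whose chromatic number is polynomial in the density parameter. One value of the parameter for each graph is enough.
\end{itemize}
The main tool is a Dilworth-type theorem for submeasures. Both criteria apply to graphs with no odd hole, but we do not decide whether those graphs are polynomially $\chi$-bounded.
\end{abstract}
\maketitle

\section{Introduction}

Graphs here are finite, with no loops or parallel edges, and logarithms have base two. We write $\chi(G)$, $\omega(G)$ and $\alpha(G)$ for the chromatic number, clique number and stability number of a graph $G$. For $X\subset V(G)$, we abbreviate $\chi(G[X])$ and $\omega(G[X])$ to $\chi(X)$ and $\omega(X)$. The set of neighbours of a vertex $v$ is $N_G(v)$, or $N(v)$ when $G$ is understood, and $N[v]:=N(v)\cup\{v\}$. Disjoint sets $A,B$ are \emph{complete} to each other if every vertex of $A$ is adjacent to every vertex of $B$. A \emph{complete blockade} of \emph{length} $k$ is a sequence of $k$ pairwise complete sets, and its \emph{mass} is the least of their chromatic numbers.

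A graph is \emph{$H$-free} if none of its induced subgraphs is isomorphic to $H$. The path and the cycle on $k$ vertices are $P_k$ and $C_k$, and an \emph{odd hole} is an induced cycle of odd length at least five. A class of graphs is \emph{hereditary} if induced subgraphs of its members belong to it. Such a class is \emph{polynomially $\chi$-bounded} if, for some $d\ge1$, all its members $G$ satisfy $\chi(G)\le\omega(G)^d$. The following is one of the main open questions about this property (see~\cite{survey,TP}).

\begin{problem}\label{prob:odd}
Is the class of graphs with no odd hole polynomially $\chi$-bounded?
\end{problem}

Scott and Seymour~\cite{odd} proved a conjecture of Gy\'arf\'as~\cite{gy} by bounding the chromatic number of these graphs by a doubly exponential function of $\omega$. Chen, Hu, Wu, and Xu~\cite{CHWX} recently lowered the bound to $2^{4\omega(\log\omega)^2}$. A bound of this kind does not by itself suggest a polynomial one, because Bria\'nski, Davies, and Walczak~\cite{BDW} showed that optimal bounds for hereditary classes can grow arbitrarily fast. We do not solve \cref{prob:odd}. Our aim is to show that, for all $C_5$-free graphs, a polynomial bound follows from a condition much weaker than those that give one in general.

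There are two standard conditions to compare with. Suppose first that every graph $G$ with an edge in a hereditary class has a vertex $v$ with $\chi(N(v))\ge\delta\cdot\chi(G)$. Gy\'arf\'as~\cite{gy} proved this for $P_k$-free graphs, and induction turns it into the exponential bound $\chi\le\delta^{1-\omega}$. Suppose instead that every such $G$ has two sets, complete to each other, both of chromatic number at least $\delta\cdot\chi(G)$. One of them has clique number at most $\omega(G)/2$, and so $\chi\le\omega^{\log(1/\delta)}$. This second condition is very demanding, since it allows no missing edge between the two sets.

The condition that we study is the two-vertex version of the first. For $\delta\in(0,1]$, call a graph $G$ \emph{$\delta$-linked} if every non-null induced subgraph $F$ of $G$ has a set $A\subset V(F)$ such that:
\begin{itemize}
\item $\chi(A)\ge\delta\cdot\chi(F)$; and
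\item $\chi(N_F(u)\cap N_F(v))\ge\delta\cdot\chi(F)$ for all distinct nonadjacent $u,v\in A$.
\end{itemize}
The common neighbourhoods of different pairs need not be related in any way. Our main result says that, in the absence of $C_5$, this is as good as the second condition.

\begin{theorem}\label{thm:main}
Let $\delta\in(0,1]$. Every $\delta$-linked $C_5$-free graph $G$ satisfies $\chi(G)\le\omega(G)^{26+2\log(1/\delta)}$.
\end{theorem}

Here $\delta$ may depend on $G$. For instance, if graphs with no odd hole were $\delta$-linked with $\delta=\omega^{-O(1)}$, then they would have a quasi-polynomial bound. The exponent has the right order of magnitude:

\begin{theorem}\label{thm:sharp}
For every sufficiently small $\delta>0$, there are $\delta$-linked $C_5$-free graphs $G$ with arbitrarily large clique number and $\chi(G)\ge\omega(G)^{\frac1{20}\log(1/\delta)}$.
\end{theorem}

One consequence of \cref{thm:main} is that the complete pairs above may be replaced by pairs that are only slightly more than half complete.

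\begin{corollary}\label{cor:half}
Let $\eta\in(0,1]$ and $y\in(0,\frac12)$, and let $\mathcal G$ be a hereditary class of $C_5$-free graphs. Suppose that every $G\in\mathcal G$ with $\chi(G)>\eta^{-1}$ has sets $A,B$, not necessarily disjoint, such that $\chi(A),\chi(B)\ge\eta\cdot\chi(G)$ and $\chi(B\setminus N(v))\le y\cdot\chi(B)$ for all $v\in A$. Then $\mathcal G$ is polynomially $\chi$-bounded.
\end{corollary}

Indeed, any two vertices of $A$ have a common neighbourhood of chromatic number at least $(1-2y)\chi(B)$; and when $\chi(G)\le\eta^{-1}$, a single vertex serves as the set in the definition. So all members of $\mathcal G$ are $\eta(1-2y)$-linked.

We turn to the second criterion. For $y>0$, say that a non-null graph $G$ is \emph{$(y,\chi)$-dense} if $\chi(V(G)\setminus N(v))\le y\cdot\chi(G)$ for every $v\in V(G)$. This notion is due to Nguyen~\cite{pairs,P5}, except that we count $v$ among its own nonneighbours, which forces $y\ge1/\chi(G)$. In his proof that $P_5$-free graphs are polynomially $\chi$-bounded~\cite{P5}, dense graphs are treated by a density increment that relies on the Erd\H os--Hajnal theorem for $P_5$. For $C_5$-free graphs it turns out that one dense subgraph is enough.

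\begin{theorem}\label{thm:char}
For a hereditary class $\mathcal G$ of $C_5$-free graphs, the following are equivalent:
\begin{enumerate}[label=\upshape(\roman*)]
\item $\mathcal G$ is polynomially $\chi$-bounded;
\item there exists $b\ge1$ such that every $G\in\mathcal G$ with $\chi(G)\ge2^b$ has, for some $y\in(0,2^{-8}]$, a $(y,\chi)$-dense induced subgraph $F$ with $\chi(F)\ge y^b\chi(G)$.
\end{enumerate}
\end{theorem}

Both criteria come from two statements about minimal counterexamples. For $d\ge1$, a graph $G$ is \emph{$d$-tame} if $\chi(X)\le\omega(X)^d$ for every $X\subsetneq V(G)$. Induced subgraphs of $d$-tame graphs are $d$-tame.

\begin{theorem}\label{thm:dense}
Let $d\ge22$ and $y\in(0,2^{-8}]$. Every $d$-tame, $(y,\chi)$-dense, $C_5$-free graph $G$ satisfies $\omega(G)\ge y^{-1/8}\chi(G)^{1/d}$.
\end{theorem}

\begin{theorem}\label{thm:common}
Let $d\ge14$ and $a>0$, and let $v$ be a vertex of a $d$-tame $C_5$-free graph $G$. Suppose that some $Z\subset V(G)\setminus N[v]$ satisfies $\chi(Z)\ge a$, and $\chi(N(u)\cap N(v))\ge a$ for all $u\in Z$. Then $\omega(G)\ge\frac32(a/32)^{1/d}$.
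\end{theorem}

The two deductions are short, and we give them now.

\begin{proof}[Proof of \cref{thm:main}, assuming \cref{thm:dense,thm:common}]
Let $d:=26+2\log(1/\delta)$, and suppose that $G$ is a counterexample with as few vertices as possible. Being $\delta$-linked passes to induced subgraphs, so $G$ is $d$-tame. Write $m:=\chi(G)$. Since $m>\omega(G)^d$, the graph $G$ has an edge, and hence $m>2^d=2^{26}\delta^{-2}$. Let $A$ be as in the definition of $\delta$-linked graphs, with $F=G$.

If $G[A]$ is $(2^{-8},\chi)$-dense, then \cref{thm:dense} gives
\[\omega(G)\ge\omega(A)\ge2(\delta m)^{1/d}\ge m^{1/d},\]
which is impossible. So some $v\in A$ satisfies $\chi(A\setminus N(v))>a$, where $a:=2^{-8}\delta m>1$. The vertex $v$ is isolated in $G[A\setminus N(v)]$, and therefore $Z:=A\setminus N[v]$ also has chromatic number more than $a$. Every $u\in Z$ satisfies $\chi(N(u)\cap N(v))\ge\delta m\ge a$. Since $(3/2)^d\ge2^{d/2}=2^{13}\delta^{-1}$, \cref{thm:common} gives
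\[\omega(G)\ge\tfrac32(2^{-13}\delta m)^{1/d}\ge m^{1/d},\]
again a contradiction. This proves \cref{thm:main}.
\end{proof}

\begin{proof}[Proof of \cref{thm:char}, assuming \cref{thm:dense}]
Suppose that (i) holds with exponent $d$, and let $b:=8d$. If $G\in\mathcal G$ and $\chi(G)\ge2^b$, then $y:=1/\omega(G)\le2^{-8}$. A largest clique of $G$ induces a $(y,\chi)$-dense graph, and its chromatic number is at least $1\ge y^b\chi(G)$. So (ii) holds.

Conversely, assume (ii), and let $d:=\max(22,8b)$. Suppose that $G\in\mathcal G$ has $\chi(G)>\omega(G)^d$, and choose $G$ with as few vertices as possible. Then $G$ is $d$-tame and $\chi(G)>2^d\ge2^b$. With $y$ and $F$ as in (ii), \cref{thm:dense} gives
\[\omega(G)\ge\omega(F)\ge y^{-1/8}\bigl(y^b\chi(G)\bigr)^{1/d}\ge\chi(G)^{1/d},\]
a contradiction. This proves \cref{thm:char}.
\end{proof}

The closest earlier result to \cref{thm:dense} is the Erd\H os--Hajnal theorem for $C_5$, due to Chudnovsky, Scott, Seymour, and Spirkl~\cite{C5}. We use the five-cycle in the same way as they do (see \cref{lem:nested}). Their proof then counts vertices, and this has no direct analogue for chromatic number, which is not additive. We replace the counting by a statement about ordered sets that needs only subadditivity.

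That statement is proved in \cref{sec:order}. \Cref{sec:c5} contains the proofs of \cref{thm:dense,thm:common}, and \cref{sec:sharp} contains the proof of \cref{thm:sharp}.

\section{Incomparable sets of large submeasure}\label{sec:order}

A \emph{submeasure} on a finite set $P$ is a real function $\mu$ on the subsets of $P$ such that:
\begin{itemize}
\item $\mu(\emptyset)=0$, and $\mu(\{x\})=1$ for all $x\in P$;
\item $\mu(X)\le\mu(X\cup Y)\le\mu(X)+\mu(Y)$ for all $X,Y\subset P$.
\end{itemize}
Such functions were used to find pure pairs in~\cite{LPSS,pairs}. We will only need the case $\mu=\chi$.

Throughout this section, $P$ is a nonempty finite set with a submeasure $\mu$ and a reflexive transitive relation $\preceq$. For $S\subset P$, let
\[U(S):=\{z\in P:\ x\preceq z\text{ for some }x\in S\},\]
and write $U(x)$ for $U(\{x\})$. Sets $S,S'$ are \emph{incomparable} if there are no $x\in S$ and $x'\in S'$ with $x\preceq x'$ or $x'\preceq x$. In particular, incomparable sets are disjoint.

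For the counting measure, Fox~\cite{fox} found two large incomparable sets in a poset with few comparable pairs, at the cost of a logarithmic factor. Tomon~\cite{tomon} removed this factor by allowing $k$ sets with a loss polynomial in $k$. We prove a version of Tomon's result for submeasures, under the assumption that every set $U(x)$ is small.

\subsection{One scale}

We first scan $P$ from below. Either the scan collects many incomparable sets, or it stops at a set all of whose large subsets expand upwards.

\begin{lemma}\label{lem:scan}
Let $s\ge4$ be an integer, and let $L\subset P$ satisfy $m:=\mu(L)\ge4s$. Then either:
\begin{itemize}
\item $L$ has $s$ pairwise incomparable subsets, each of submeasure at least $m/s^5$; or
\item there exists $L'\subset L$ with $\mu(L')\ge m/(4s)$, such that $\mu(U(S)\cap L)\ge m/(4s)$ for every $S\subset L'$ with $\mu(S)\ge m/s^5$.
\end{itemize}
\end{lemma}

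\begin{proof}
Assume that the second outcome fails. List the elements of $L$ so that $x$ comes before $x'$ whenever $x\preceq x'$ and $x'\not\preceq x$. We define sets $L=R_0\supset R_1\supset\cdots\supset R_s$ and $S_1,\ldots,S_s$, with $\mu(R_i)\ge m-3im/(4s)$ for each $i$.

Let $1\le i\le s$, and suppose that $R_{i-1}$ is defined. Then $\mu(R_{i-1})\ge m/4$, so there is a shortest initial segment $I$ of $R_{i-1}$ with $\mu(I)\ge m/(4s)$. By minimality,
\[\mu(I)<\frac m{4s}+1\le\frac m{2s}.\]
Since $I$ cannot be taken as $L'$, there exists $S_i\subset I$ with $\mu(S_i)\ge m/s^5$ and $\mu(U(S_i)\cap L)<m/(4s)$. Let $R_i:=R_{i-1}\setminus(I\cup U(S_i))$. Then $\mu(R_i)\ge\mu(R_{i-1})-3m/(4s)$, as required.

Now let $i<j$, $x\in S_i$ and $x'\in S_j$. As $x'\in R_i$, we have $x\not\preceq x'$, and $x'$ comes after $x$ in the list. By the choice of the list, it follows that $x'\not\preceq x$. So $S_1,\ldots,S_s$ satisfy the first outcome. This proves \cref{lem:scan}.
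\end{proof}

\subsection{All scales}

We now apply \cref{lem:scan} repeatedly, squaring $s$ each time. If the first outcome never occurs, then the expansions compose, and a single element expands to a large part of $P$.

\begin{lemma}\label{lem:order}
Let $t\ge4$ be an integer, and suppose that $\mu(U(x))<\mu(P)/(4t)$ for all $x\in P$. Then, for some integer $k\ge t$, there are $k$ pairwise incomparable subsets of $P$, each of submeasure at least $k^{-7}\mu(P)$.
\end{lemma}

\begin{proof}
Suppose not. Let $s_0:=t$, and $s_{j+1}:=s_j^2$ for $j\ge0$.

\begin{claim}\label{claim:chain}
There exist $n\ge0$ and sets $P=L_0\supset L_1\supset\cdots\supset L_{n+1}$ such that, writing $m_j:=\mu(L_j)$, we have $m_n\le s_n^5$, and for all $0\le j\le n$:
\begin{itemize}
\item $m_{j+1}\ge m_j/(4s_j)$; and
\item $\mu(U(S)\cap L_j)\ge m_j/(4s_j)$ for every $S\subset L_{j+1}$ with $\mu(S)\ge m_j/s_j^5$.
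\end{itemize}
\end{claim}

\begin{subproof}
Suppose that $L_0,\ldots,L_j$ have been chosen, that the two bullets hold for all indices less than $j$, and that $m_i>s_i^5$ for all $i<j$. We check that $m_j\ge4s_j$. For $j=0$ this holds since $\mu(U(x))\ge1$ for every $x\in P$. For $j\ge1$,
\[m_j\ge\frac{m_{j-1}}{4s_{j-1}}>\frac{s_{j-1}^4}4\ge4s_{j-1}^2=4s_j.\]
So \cref{lem:scan} applies to $L_j$ with $s=s_j$. Since $\prod_{i<j}(4s_i)\le\prod_{i<j}s_i^2\le s_j^2$, we have $m_j\ge\mu(P)/s_j^2$. The first outcome of \cref{lem:scan} would therefore satisfy the present lemma with $k=s_j$. Thus the second outcome holds, and it provides $L_{j+1}$.

If $m_j\le s_j^5$, we stop and put $n:=j$. This happens eventually, because $m_j\le\mu(P)$ and $s_j\to\infty$. This proves \cref{claim:chain}.
\end{subproof}

The set $L_{n+1}$ has positive submeasure, so it contains an element $x$. Let $T_{n+1}:=\{x\}$, and let $T_j:=U(T_{j+1})\cap L_j$ for $j=n,n-1,\ldots,0$. We show by downward induction that $\mu(T_j)\ge m_j/(4s_j)$ for all $j\le n$. By \cref{claim:chain}, it is enough to check that $\mu(T_{j+1})\ge m_j/s_j^5$. For $j=n$ this holds since $m_n\le s_n^5$. For $j<n$, induction gives
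\[\mu(T_{j+1})\ge\frac{m_{j+1}}{4s_{j+1}}\ge\frac{m_j}{16s_j^3}\ge\frac{m_j}{s_j^5}.\]
Thus $\mu(T_0)\ge\mu(P)/(4t)$. But $T_0\subset U(x)$ by transitivity, contrary to the hypothesis. This proves \cref{lem:order}.
\end{proof}

\section{Complete blockades in $C_5$-free graphs}\label{sec:c5}

We will use the following observation several times. If a $d$-tame graph $G$ has a complete blockade of length $k\ge2$ and mass at least $m>0$, then each block is a proper subset of $V(G)$ and so contains a clique of size at least $m^{1/d}$. Hence
\begin{equation}\label{eq:blockade}
\omega(G)\ge k\cdot m^{1/d}.
\end{equation}

\subsection{Making a neighbourhood complete to a clique}

The next lemma is the only place in this section where the five-cycle appears.

\begin{lemma}\label{lem:nested}
Let $v$ be a vertex of a $C_5$-free graph $G$, and let $q,q'\in V(G)\setminus N[v]$ be adjacent. Then $(N(v)\cap N(q))\setminus N(q')$ is complete to $(N(v)\cap N(q'))\setminus N(q)$.
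\end{lemma}

\begin{proof}
If $x$ in the first set and $x'$ in the second were nonadjacent, then $v\text-x\text-q\text-q'\text-x'\text-v$ would be an induced $C_5$.
\end{proof}

Suppose that each vertex of a clique $Q$ has a low-chromatic set of nonneighbours in some set $X$. A union bound over $Q$ loses a factor $|Q|$. We show that if $X$ lies in the neighbourhood of a vertex with no neighbour in $Q$, then this loss can be avoided, unless there is a complete blockade.

\begin{lemma}\label{lem:pure}
Let $v$ be a vertex of a $C_5$-free graph $G$, let $X\subset N(v)$, and let $Q\subset V(G)\setminus N(v)$ be a clique. Let $t\ge4$ be an integer, and let $\theta>0$ satisfy $\chi(X\setminus N(q))\le\theta$ for all $q\in Q$. Then either:
\begin{itemize}
\item the set of vertices in $X$ with a nonneighbour in $Q$ has chromatic number at most $4t\theta$; or
\item for some $k\ge t$, there is a complete blockade in $G$ of length $k$ and mass at least $4t\theta k^{-7}$.
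\end{itemize}
\end{lemma}

\begin{proof}
For $x\in X$ let $J(x):=Q\setminus N(x)$, and let $P$ be the set of $x\in X$ with $J(x)\ne\emptyset$. We may assume that $\chi(P)>4t\theta$. In particular $Q\ne\{v\}$; and as $Q$ is a clique containing no neighbour of $v$, it follows that $v\notin Q$.

For $x,x'\in P$, write $x\preceq x'$ if $J(x)\subset J(x')$. If $x\in P$ and $q\in J(x)$, then $U(x)\subset X\setminus N(q)$, and so $\chi(U(x))\le\theta<\chi(P)/(4t)$. By \cref{lem:order} with $\mu=\chi$, for some $k\ge t$ there are $k$ pairwise incomparable subsets of $P$, each with chromatic number at least $k^{-7}\chi(P)\ge4t\theta k^{-7}$.

If $x,x'$ lie in two different such subsets, then there exist $q\in J(x')\setminus J(x)$ and $q'\in J(x)\setminus J(x')$. Hence $x,x'$ are adjacent by \cref{lem:nested}, and the subsets form a complete blockade. This proves \cref{lem:pure}.
\end{proof}

\subsection{Dense graphs}

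To prove \cref{thm:dense}, we repeatedly take a large clique inside a nonneighbourhood of greatest chromatic number, and discard everything that is not complete to it. If this nonneighbourhood has a fraction $z$ of the chromatic number, then we discard a fraction $O(z^{3/4})$, while the clique contributes a fraction $z^{1/d}$ of what tameness alone would predict. For small $z$ the gain is much larger than the loss.

\begin{proof}[Proof of \cref{thm:dense}]
Let $m:=\chi(G)$, and suppose that $\omega(G)<y^{-1/8}m^{1/d}$.

\begin{claim}\label{claim:step}
For every nonempty $R\subset V(G)$, there exist $z\in(0,y]$, a nonempty clique $Q\subset R$, and a set $R'\subset R\setminus Q$ complete to $Q$, such that
\[|Q|\ge(zm)^{1/d}\qquad\text{and}\qquad\chi(R\setminus R')\le7z^{3/4}m.\]
\end{claim}

\begin{subproof}
Choose $v\in R$ with $\theta:=\chi(R\setminus N(v))$ maximum, and let $z:=\theta/m$. Then $\theta\ge1$, and $z\le y$ since $G$ is $(y,\chi)$-dense. In particular $R\setminus N(v)\ne V(G)$; so by tameness, $R\setminus N(v)$ contains a clique $Q$ with $|Q|\ge\theta^{1/d}$.

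Let $X:=R\cap N(v)$ and $t:=\lceil z^{-1/4}\rceil$. Since $z^{-1/4}\ge4$, we have $4\le t\le\frac54z^{-1/4}$. The choice of $v$ gives $\chi(X\setminus N(q))\le\theta$ for all $q\in Q$, and so \cref{lem:pure} applies. In its second outcome we have $k\ge z^{-1/4}\ge y^{-1/4}$, and the mass is at least $k^{-7}zm\ge k^{-11}m$. Then \eqref{eq:blockade} and $d\ge22$ give
\[\omega(G)\ge k^{1-11/d}m^{1/d}\ge k^{1/2}m^{1/d}\ge y^{-1/8}m^{1/d},\]
contrary to our assumption. So the first outcome holds. Let $R'$ be the set of vertices in $X$ that are complete to $Q$. Then
\[\chi(R\setminus R')\le\theta+4t\theta\le5t\theta\le7z^{3/4}m.\]
This proves \cref{claim:step}.
\end{subproof}

Start with $R_0:=V(G)$. While $R_{i-1}$ is nonempty, apply \cref{claim:step} to it, and call the results $z_i,Q_i,R_i$. The sets $R_i$ strictly decrease, so $R_n=\emptyset$ for some $n$. The sets $R_{i-1}\setminus R_i$ then partition $V(G)$, and hence $\sum_{i=1}^nz_i^{3/4}\ge1/7$. The cliques $Q_1,\ldots,Q_n$ are pairwise complete. Since $z_i^{1/d}\ge z_i^{1/4}\ge y^{-1/2}z_i^{3/4}$ for each $i$, we obtain
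\[\omega(G)\ge\sum_{i=1}^n(z_im)^{1/d}\ge\tfrac17y^{-1/2}m^{1/d}\ge y^{-1/8}m^{1/d},\]
where the last inequality holds because $y^{-3/8}\ge8$. This is a contradiction, and proves \cref{thm:dense}.
\end{proof}

\subsection{Common neighbourhoods}

In \cref{thm:common}, the vertices of $Z$ may have very different neighbourhoods in $N(v)$. However, within a clique of $Z$, \cref{lem:nested} forces these neighbourhoods to be nearly nested. We can then apply \cref{lem:pure} inside a small one.

\begin{proof}[Proof of \cref{thm:common}]
Since $v\notin Z$, tameness gives a clique $K\subset Z$ with $|K|\ge a^{1/d}$. For $q\in K$, let $X_q:=N(q)\cap N(v)$, so that $\chi(X_q)\ge a$. Let $\theta:=a/32$.

Suppose that some $q,q'\in K$ satisfy both $\chi(X_q\setminus X_{q'})>\theta$ and $\chi(X_{q'}\setminus X_q)>\theta$. These two sets are complete to each other by \cref{lem:nested}. So \eqref{eq:blockade} gives $\omega(G)\ge2\theta^{1/d}$, and we are done.

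Otherwise, write $q\to q'$ if $\chi(X_q\setminus X_{q'})\le\theta$. Then $q\to q$ for every $q\in K$, and $q\to q'$ or $q'\to q$ for all $q,q'\in K$. By averaging, there exists $q\in K$ such that $Q:=\{q'\in K:q\to q'\}$ satisfies $|Q|\ge|K|/2$. For all $q'\in Q$ we have $X_q\setminus N(q')=X_q\setminus X_{q'}$. So we may apply \cref{lem:pure} to $X_q$ and $Q$ with $t=4$; note that $4t\theta=a/2$.

In the first outcome, the set of vertices in $X_q$ that are complete to $Q$ has chromatic number at least $a/2$. By tameness,
\[\omega(G)\ge|Q|+(a/2)^{1/d}\ge\tfrac12a^{1/d}+(a/2)^{1/d}\ge\tfrac32\theta^{1/d}.\]
In the second outcome, \eqref{eq:blockade} together with $k\ge4$ and $d\ge14$ gives
\[\omega(G)\ge k^{1-7/d}(a/2)^{1/d}\ge2\theta^{1/d}.\]
This proves \cref{thm:common}.
\end{proof}

\section{The exponent}\label{sec:sharp}

For a graph $H$ and an integer $n\ge1$, the \emph{lexicographic power} $H^n$ has vertex set $V(H)^n$. Two distinct sequences are adjacent if their entries at the first position where they differ are adjacent in $H$. It is standard that $\omega(H^n)=\omega(H)^n$ and $\alpha(H^n)=\alpha(H)^n$. Also, $H^n$ is $C_5$-free whenever $H$ is, because $C_5$ cannot be obtained by substitution from smaller graphs.

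We need to know that these graphs are linked with a constant that does not depend on $n$. The colouring in the proof is in the spirit of the work of Chudnovsky, Penev, Scott, and Trotignon~\cite{CPST} on substitution.

\begin{lemma}\label{lem:power}
If $H$ has $h\ge1$ vertices, then $H^n$ is $\frac1{2h}$-linked for every $n\ge1$.
\end{lemma}

\begin{proof}
Let $F$ be a non-null induced subgraph of $H^n$, and let $m:=\chi(F)/(2h)$. If $m\le1$, then we may take $A$ to be a single vertex. If two sets of chromatic number at least $m$ are complete to each other in $F$, then we may take $A$ to be one of them. Suppose for a contradiction that $m>1$ and there are no such sets.

For a sequence $\sigma$ of at most $n$ vertices of $H$, let $V_\sigma$ be the set of vertices of $F$ that begin with $\sigma$. Call $\sigma$ \emph{heavy} if $\chi(V_\sigma)\ge m$. The empty sequence is heavy, prefixes of heavy sequences are heavy, and no sequence of length $n$ is heavy. A \emph{cell} is a nonempty set $V_{\sigma x}$, where $x\in V(H)$, the sequence $\sigma$ is heavy, and $\sigma x$ is not. Its \emph{parent} is $\sigma$, and its \emph{depth} is the length of $\sigma$. The cells partition $V(F)$, each has chromatic number less than $m$, and any two cells joined by an edge are complete to each other.

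\begin{claim}\label{claim:cells}
Let $B$ be a cell, and let $\mathcal B$ consist of $B$ and the cells complete to $B$ whose depth is at most that of $B$. Then $\sum_{B'\in\mathcal B}\chi(B')<2hm$.
\end{claim}

\begin{subproof}
Let $\sigma$ be the parent of $B$, and let $\sigma'$ be the parent of some $B'\in\mathcal B$. If $\sigma'$ is not a prefix of $\sigma$, then $\sigma,\sigma'$ differ at some position. In that case $V_{\sigma'}$ is complete to $V_\sigma$, which is impossible as both sequences are heavy. So $\sigma'$ is a prefix of $\sigma$.

There are at most $h$ cells with parent $\sigma$, and they contribute less than $hm$ to the sum. Now let $B'\in\mathcal B$ have as parent a proper prefix $\sigma'$ of $\sigma$, and let $x$ be the entry of $\sigma$ that follows $\sigma'$. Then $B'$ is complete to $V_{\sigma'x}$. This set includes $V_\sigma$, and includes every member of $\mathcal B$ of greater depth than $B'$.

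For each proper prefix of $\sigma$ that is the parent of a member of $\mathcal B$, choose such a member with maximum chromatic number. The chosen cells are pairwise complete, and their union is complete to $V_\sigma$. So their chromatic numbers add up to less than $m$. Each prefix is the parent of at most $h$ cells, and hence the members of $\mathcal B$ with parent different from $\sigma$ also contribute less than $hm$. This proves \cref{claim:cells}.
\end{subproof}

Colour the cells in nondecreasing order of depth. Give each cell $B$ an optimal colouring, using no colour that already appears on a cell complete to $B$. By \cref{claim:cells}, fewer than $2hm=\chi(F)$ colours suffice, a contradiction. This proves \cref{lem:power}.
\end{proof}

\begin{proof}[Proof of \cref{thm:sharp}]
By the random construction of Erd\H os~\cite{erdos}, for every sufficiently large $h$ there is an $h$-vertex graph $H$ with no cycle of length at most five and with $\alpha(H)\le h^{9/10}$. Such a graph has $\omega(H)=2$. Take $h:=\lfloor1/(2\delta)\rfloor$; for small $\delta$ we have $\log h\ge\frac12\log(1/\delta)$. For every $n\ge1$, the graph $G:=H^n$ is $C_5$-free, and it is $\delta$-linked by \cref{lem:power}. Moreover $\omega(G)=2^n$, and
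\[\chi(G)\ge\frac{h^n}{\alpha(H)^n}\ge h^{n/10}=\omega(G)^{\frac1{10}\log h}\ge\omega(G)^{\frac1{20}\log(1/\delta)}.\]
This proves \cref{thm:sharp}.
\end{proof}

We end with what remains of \cref{prob:odd}. By \cref{thm:main}, a positive answer would follow if all graphs with no odd hole were $\delta$-linked for one fixed $\delta>0$. We do not know whether this is true, even for graphs with no induced cycle of length at least five. Nor do we know whether, for $C_5$-free graphs, pairs of vertices can be replaced by single vertices in the definition of $\delta$-linked graphs.

\begin{thebibliography}{99}

\bibitem{BDW}
M.~Bria\'nski, J.~Davies, and B.~Walczak.
Separating polynomial $\chi$-boundedness from $\chi$-boundedness.
\emph{Combinatorica}, 44:1--8, 2024.

\bibitem{CHWX}
R.~Chen, Q.~Hu, D.~Wu, and B.~Xu.
An improved bounding function for odd-hole-free graphs.
arXiv:2612.39184, 2026.

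\bibitem{CPST}
M.~Chudnovsky, I.~Penev, A.~Scott, and N.~Trotignon.
Substitution and $\chi$-boundedness.
\emph{J. Combin. Theory Ser. B}, 103:567--586, 2013.

\bibitem{C5}
M.~Chudnovsky, A.~Scott, P.~Seymour, and S.~Spirkl.
Erd\H os--Hajnal for graphs with no 5-hole.
\emph{Proc. Lond. Math. Soc.}, 126:997--1014, 2023.

\bibitem{erdos}
P.~Erd\H os.
Graph theory and probability.
\emph{Canad. J. Math.}, 11:34--38, 1959.

\bibitem{fox}
J.~Fox.
A bipartite analogue of Dilworth's theorem.
\emph{Order}, 23:197--209, 2006.

\bibitem{gy}
A.~Gy\'arf\'as.
Problems from the world surrounding perfect graphs.
\emph{Zastos. Mat.}, 19:413--441, 1987.

\bibitem{LPSS}
A.~Liebenau, M.~Pilipczuk, P.~Seymour, and S.~Spirkl.
Caterpillars in Erd\H os--Hajnal.
\emph{J. Combin. Theory Ser. B}, 136:33--43, 2019.

\bibitem{pairs}
T.~H. Nguyen.
On polynomially high-chromatic pure pairs.
arXiv preprint, 2025.

\bibitem{P5}
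T.~H. Nguyen.
Polynomial $\chi$-boundedness for excluding $P_5$.
arXiv:2512.24907, 2025.

\bibitem{odd}
A.~Scott and P.~Seymour.
Induced subgraphs of graphs with large chromatic number. I. Odd holes.
\emph{J. Combin. Theory Ser. B}, 121:68--84, 2016.

\bibitem{survey}
A.~Scott and P.~Seymour.
A survey of $\chi$-boundedness.
\emph{J. Graph Theory}, 95:473--504, 2020.

\bibitem{tomon}
I.~Tomon.
String graphs have the Erd\H os--Hajnal property.
\emph{J. Eur. Math. Soc.}, 26:275--287, 2024.

\bibitem{TP}
N.~Trotignon and L.~A. Pham.
$\chi$-bounds, operations, and chords.
\emph{J. Graph Theory}, 88:312--336, 2018.

\end{thebibliography}
\end{document}
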